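\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \p{{\mathbb P}}
\def \Q{{\mathbb Q}}
\def \A{{\mathbb A}}
\def \cO{{\mathcal O}}
\def \kb{{\overline k}}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}

\begin{document}
\title{A short proof of potential density for the variety\\
of lines of a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A variety over a number field $k$ satisfies potential density when its points
over a suitable finite extension of $k$ form a Zariski dense set. This is
expected to fail for varieties of general type, and to hold for those with
trivial canonical bundle (see \cite{C}). In the simply connected case, most of
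the evidence for the second expectation comes from fibrations in abelian
varieties or from infinite groups of automorphisms: see \cite{BT} for $K3$
surfaces and \cite{G} in higher dimension. These tools are not available when
the Picard number is $1$.

The first examples of Picard number $1$ were found by Amerik and Voisin
\cite{AV}. They are varieties of lines $F$ of cubic fourfolds $X\subset\p^5$.
Such a variety has a rational self-map $\phi$ of degree $16$, discovered by
Voisin \cite{V}: the plane tangent to $X$ along a general line $l$ cuts out
$2l+\phi(l)$ on $X$. We give a short proof of their theorem, in the following
stronger form.

\begin{theo}\label{main}
Let $X$ be a smooth cubic fourfold over a number field $k$, such that $X_\kb$
contains no plane. Then there is a point $x\in F(\kb)$ whose orbit
$\{\phi^n(x),\,n\geq0\}$ is well defined and Zariski dense in $F$. In
particular, the points of $F$ over the number field $k(x)$ are Zariski dense.
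\end{theo}

This contains Theorem 0.1 of \cite{AV}. Indeed, the first of the conditions
imposed there on $X$ (\cite{AV}, Lemma 1.3) is that $Pic\,F_\kb=\Z$. By
\cite{BD}, the Hodge classes in $H^4(X_\C,\Q)$ are then proportional to $h^2$,
where $h$ is the hyperplane class. A plane in $X$ would have class $h^2/3$ and
self-intersection $1/3$, which is absurd. Terasoma's theorem \cite{T} provides
many cubics over $\Q$ with $Pic\,F_{\overline\Q}=\Z$, but it plays no role in our
proof. Complex points with dense orbit were obtained in \cite{AC}. The existence
of an algebraic one is left open in \cite{AV}, \cite{ABR} and \cite{A2}, and is
new as far as we know.

We know of three earlier proofs of potential density. All of them iterate a
birationally abelian surface, formed by the lines in a three-nodal hyperplane
section of $X$. The proof in \cite{AV} uses $l$-adic Abel-Jacobi invariants,
foliations, and minimal models of threefolds. Amerik, Bogomolov and Rovinsky
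\cite{ABR}, assuming only $Pic\,F_\kb=\Z$, replace the Abel-Jacobi invariants by
a $p$-adic linearization of $\phi$ at a fixed point, and then exclude an
invariant divisor by a case analysis on its Kodaira dimension. Recently Xu
\cite{X} treated all smooth cubics, over any field of characteristic $0$, by
means of $l$-adic classes and the birational geometry of hyper-K\"ahler
manifolds. (This includes cubics containing a plane, which we do not consider.)

Our argument needs no abelian surface, no $l$-adic cohomology and no
classification theory. It has two steps. In section \ref{sec2}, we choose $x$
close to a fixed point of $\phi$ in the $3$-adic topology, and such that its
$16$ preimages are conjugate over $k(x)$. The first condition puts one of these
preimages in the Zariski closure $Z$ of the orbit, and the second one then puts
all of them in $Z$. It follows that $Z$ is totally invariant. This way of
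combining $p$-adic interpolation with Hilbert's irreducibility theorem occurs
as one of the steps of \cite{X}, which is the work closest to ours. It is applied
there to orbits of surfaces. Our observation is that one can apply it to a single
point and dispense with the other steps.

The reason, given in section \ref{sec3}, is that $F$ has no proper totally
invariant subvariety of any dimension. The idea of playing total invariance
against the action of $\phi$ on cohomology comes from the proof of non
preperiodicity in \cite{AV}. Here we only need to know that $\phi^*$ and
$\phi_*$ multiply the Pl\"ucker class by $7$ and by $28$.

Section \ref{preli} collects the geometry of $\phi$ used in these two steps. For
a general cubic, its three lemmas are known (\cite{A}, Lemma 2, Proposition 6
and Theorem 8; \cite{ABR}, section 3.1). We prove them for every smooth cubic
without planes.

\section{Preliminaries\label{preli}}

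We fix $X$ as in Theorem \ref{main} and an embedding $\kb\subset\C$. In this
section and in section \ref{sec3} we work over $\C$. Subvarieties are closed and
irreducible. By \cite{BD}, $F$ is a smooth connected projective fourfold with a
non degenerate holomorphic $2$-form $\omega$, and $Pic\,F=\Z$ if $X$ is very
general. A subvariety of $F$ is {\it isotropic} if $\omega$ vanishes on its
smooth locus; its dimension is then at most $2$. Let $U\subset\cO_F^6$ be the
tautological subbundle, $Q$ the quotient, and $H=c_1(U^*)$ the Pl\"ucker class.

We use some classical facts on lines (\cite{CG}, sections 6 and 7; \cite{H},
chapter 2). Any point $y\in X$ can be written $(1:0:\dots:0)$ in coordinates
where the equation of $X$ is
\begin{equation}\label{normal}
G=x_0^2x_5+x_0G_2(x_1,\dots,x_5)+G_3(x_1,\dots,x_5).
\end{equation}
The lines of $X$ through $y$ are then parameterized by the set $G_2=G_3=0$ in
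the space $\p^3=\{x_0=x_5=0\}$. Restricting the partial derivatives of $G$ to
the lines of $X$ gives a morphism
$$\delta:Q\rightarrow S^2U^*.$$
It has rank $3$ outside a closed set $S\subset F$ of dimension $2$, and rank $2$
on $S$. A plane $P\supset l$ is tangent to $X$ along $l$ exactly when the
corresponding point of $\p(Q_l)$ lies in $\p(Ker\,\delta_l)$. So this plane is
unique if $l\notin S$. If $l\in S$, the tangent planes form a pencil which fills
a linear space $\p^3_l$, and the hyperplanes containing $\p^3_l$ are exactly the
tangent hyperplanes $T_yX$, $y\in l$.

Let $\Gamma\subset\p(Q)$ be the set of pairs $(l,P)$ with $P$ tangent to $X$
along $l$. As $P\not\subset X$, we can write $P\cap X=2l+l'$, and we get two
morphisms
$$\pi,\psi:\Gamma\rightarrow F,\qquad \pi(l,P)=l,\quad\psi(l,P)=l'.$$
The set $E=\pi^{-1}(S)$ is a $\p^1$-bundle over $S$, and $\pi$ identifies
$\Gamma\setminus E$ with $F\setminus S$. Since $\Gamma$ is locally defined by
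three equations in a smooth sevenfold and $\dim E=3$, it is an irreducible
fourfold. From now on, $\phi$ denotes the morphism
$\psi\circ\pi^{-1}:F\setminus S\rightarrow F$. All these objects are defined
over $k$.

Voisin \cite{V} proved that $\phi^*\omega=-2\omega$. Hence $\phi$ is \'etale,
and integrating $(\omega\overline\omega)^2$ shows that its degree is $16$. As
$\psi$ is proper, $\phi$ is a finite \'etale cover of degree $16$ over the dense
open set
$$F^\circ:=F\setminus\psi(E).$$
Moreover, the equality
\begin{equation}\label{form}
\psi^*\omega=-2\pi^*\omega
\end{equation}
holds on a desingularization of $\Gamma$. It therefore holds on the smooth locus
of any subvariety $W\subset\Gamma$, because $W$ is dominated by a subvariety of
the desingularization. In particular, $\pi(W)$ is isotropic if and only if
$\psi(W)$ is.

\begin{lemm}\label{contract}
1) The set $S$ contains no isotropic surface.

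2) One has $\dim\psi(W)=\dim W$ for any subvariety $W\subset\Gamma$ of dimension
at least $2$.
\end{lemm}
{\bf Proof.} For $l\in S$, put $X_l=\p^3_l\cap X$ and $R_l=\psi(\pi^{-1}(l))$.
The cubic surface $X_l$ contains no plane, so it is integral. It is the union of
$l$ and of the lines parameterized by $R_l$. Thus $R_l$ is an irreducible curve,
whose lines sweep out $X_l$. Furthermore $X_l$ is singular along $l$ and along no
other curve, since an integral plane cubic has at most one singular point. So
the surfaces $X_l$ are pairwise distinct, and so are the curves $R_l$.

1) Let $S_0\subset S$ be an isotropic surface. The subvariety
$T=\psi(\pi^{-1}(S_0))$ is isotropic and contains infinitely many curves, so it
is a surface. The fibers of $\pi^{-1}(S_0)\rightarrow T$ have positive dimension
and contain no fiber of $\pi$. Hence each point of $T$ lies on infinitely many
$R_l$, $l\in S_0$. The union of the curves through this point is closed, so it
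equals $T$. In other words, any two points of $T$ lie on a common $R_l$,
$l\in S_0$. The lines of $T$ therefore sweep out an irreducible threefold
$Y=\bigcup_{l\in S_0}X_l$, any two points of which lie on a common
$X_l\subset Y$.

Suppose that $Y$ spans $\p^5$. For general $y,y'\in Y$ we then have
$y'\notin T_yX$ and $y\notin T_{y'}X$, so the line $\langle y,y'\rangle$ meets
$X$ in a third point. If $y,y'\in X_l$, this point belongs to
$\p^3_l\cap X\subset Y$. The section of $Y$ by a general $\p^3$ is thus an
irreducible non degenerate curve whose general secant is a trisecant. This
contradicts the general position theorem (\cite{ACGH}, III.1).

So $Y$ lies in a hyperplane. For each $l\in S_0$, this hyperplane contains
$\p^3_l$, hence is tangent to $X$ at a point of $l$. The Gauss map of $X$ being
finite, all the lines of $S_0$ pass through one point. In the notation of
(\ref{normal}), the set $G_2=G_3=0$ in $\p^3$ then contains a surface of degree
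at most $3$, hence a line. This gives a plane in $X$, a contradiction.

2) As $\psi$ is dominant, and as a contracted threefold would contain a
contracted surface, it is enough to exclude a surface $W$ with
$\dim\psi(W)\leq1$. Such a surface lies in $E$, because $\phi$ is \'etale. Its
image $\pi(W)\subset S$ is isotropic, so it is a curve $C$ by 1), and
$W=\pi^{-1}(C)$. But then $\psi(W)$ contains the infinitely many curves $R_l$,
$l\in C$.
\cqfd

\begin{lemm}\label{degrees}
The set $E$ is the support of an effective Cartier divisor on $\Gamma$, again
denoted by $E$, and one has in rational cohomology
$$\psi^*H=7\pi^*H-3E,\qquad \psi_*\pi^*H=28H.$$
\end{lemm}
{\bf Proof.} Let $\mathcal P\subset\cO_\Gamma^6$ be the rank $3$ bundle
corresponding to the planes $P$, and let $\xi=c_1(\mathcal P/\pi^*U)$. Since
$P\cap X=2l+l'$, the restriction of $G$ to $\mathcal P$ trivializes
$(\mathcal P/\pi^*U)^{-2}\otimes(\mathcal P/\psi^*U)^{-1}$. So
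$c_1(\mathcal P/\psi^*U)=-2\xi$, that is, $\psi^*H=\pi^*H-3\xi$. On the other
hand, $\delta$ induces a morphism of rank $3$ bundles
$\cO_\Gamma^6/\mathcal P\rightarrow\pi^*S^2U^*$ which degenerates exactly on
$E$. Its determinant defines a divisor of class
$3\pi^*H-(\pi^*H-\xi)=2\pi^*H+\xi$. Eliminating $\xi$ gives the first formula.

If $Pic\,F=\Z$, then $\psi_*\pi^*H=bH$ for some $b\in\Q$. Using (\ref{form}),
the first formula and $\dim\pi(E)=2$, we find
$$b\int_FH^2\omega\overline\omega
=\int_\Gamma\pi^*H\cdot\psi^*(H\omega\overline\omega)
=4\int_\Gamma\psi^*H\cdot\pi^*(H\omega\overline\omega)
=28\int_FH^2\omega\overline\omega.$$
The last integral is positive, so $b=28$. Now let $X$ vary in the connected space
of smooth cubics without planes. The fourfolds $\Gamma$ are generically reduced
zero loci of the expected dimension, so they form a flat family. The class
$\psi_*\pi^*H-28H$ is thus locally constant. It vanishes for very general $X$,
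hence for all $X$.
\cqfd

\begin{lemm}\label{fixed}
The morphism $\phi$ has a fixed point $q\in(F\setminus S)(\kb)$ at which its
differential $A$ satisfies $(A-1)(A+2)=0$.
\end{lemm}
{\bf Proof.} Let $V\subset\Gamma$ be the set where $\pi=\psi$. We first check
that it is not empty. Symmetric $6\times6$ matrices of rank at most $4$ have
codimension $3$, so the Hessian matrix of $G$, whose entries are linear forms,
has rank at most $4$ at some point $y\in X$. In the coordinates (\ref{normal}),
this says that $G_2|_{x_5=0}$ has rank at most $2$, so that it is divisible by a
non-zero linear form $m(x_1,\dots,x_4)$. Then $X\cap\{x_5=m=0\}$ is a cone over
a plane cubic, which is integral as $X$ contains no plane. Some line meets this
cubic in a single point: take a flex tangent, or a tangent at the singular
point. The cone over this line is a plane $P$ with $P\cap X=3l$, and
$(l,P)\in V$.

The set $V$ is the zero locus of $\psi^*U\rightarrow\mathcal P/\pi^*U$, so it is
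locally defined by two equations. Let $V_0$ be an irreducible component; it has
dimension at least $2$. It contains no curve $\pi^{-1}(l)$, because $R_l$ is not
a point, so $\pi$ is finite on $V_0$. On $V_0$ we have
$\pi^*\omega=\psi^*\omega=-2\pi^*\omega$. Hence $\pi(V_0)$ is an isotropic
surface, defined over $\kb$, and it is not contained in $S$ by Lemma
\ref{contract}.

Let $q$ be a smooth $\kb$-point of $\pi(V_0)\setminus S$, and $L$ the tangent
plane to $\pi(V_0)$ at $q$. Then $\phi(q)=q$ and $A$ is the identity on $L$. For
$e\in T_qF$ and $e'\in L$ we get
$$\omega(Ae,e')=\omega(Ae,Ae')=-2\omega(e,e').$$
So the image of $A+2$ lies in $L^\perp=L$, on which $A-1$ vanishes.
\cqfd

\section{Total invariance\label{sec2}}

We say that a subvariety $Z\subset F$ is {\it totally invariant} if
$\phi^{-1}(Z\cap F^\circ)$ is a non-empty open subset of $Z$. The aim of this
section is the following statement.

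\begin{prop}\label{step1}
There is a point $x\in F(\kb)$ whose orbit never meets $S$, and such that the
Zariski closure of this orbit is a totally invariant subvariety of $F$.
\end{prop}

We use two general theorems. The first is Poonen's form (\cite{P}, Theorem 1) of
the interpolation lemma of Bell, Ghioca and Tucker \cite{BGT}. Here $R$ is the
ring of integers of a finite extension of $\Q_p$, with $p$ odd, and
$R\langle u\rangle$ is the ring of power series in $u=(u_1,\dots,u_r)$ whose
coefficients lie in $R$ and tend to $0$.

\medskip
\noindent{\bf Interpolation.} {\it If $f\in R\langle u\rangle^r$ satisfies
$f(u)\equiv u\pmod p$, there is $g\in R\langle u,t\rangle^r$ such that $g(u,n)$
is the $n$-th iterate of $f$ for every integer $n\geq0$.}
\medskip

The second is Hilbert's irreducibility theorem (\cite{Se}, sections 9.2 and 9.6).

\medskip
\noindent{\bf Irreducibility.} {\it Let $O\subset\A^r_k$ be a non-empty open set
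and $M\rightarrow O$ a finite \'etale cover defined over $k$, with $M$
irreducible. Then there is a point $a\in O(k)$, whose coordinates are algebraic
integers, such that $Gal(\kb/k)$ acts transitively on the fiber $M_a(\kb)$.}
\medskip

Enlarging $k$, we assume that the point $q$ of Lemma \ref{fixed} is rational over
$k$. Choose over $k$ an affine neighbourhood $F_1\subset F\setminus S$ of $q$ and
a morphism $u:F_1\rightarrow\A^4$, whose components are local parameters at $q$
in which $A$ is diagonal. The diagonal entries are $1$ or $-2$, so that
$$A\equiv Id\pmod 3.$$
Let $v$ be a place of $k$ above $3$, let $R$ be the ring of integers of $k_v$,
and embed $\kb$ in $\overline{k_v}$. By the inverse function theorem, $u$ is an
analytic chart of $F(k_v)$ near $q$. In this chart, $\phi$ and the affine
coordinates of $F_1$ are given by power series converging near $0$. Replacing $u$
by $3^{-s}u$ multiplies the terms of degree $j$ in the series for $\phi$ by
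$3^{s(j-1)}$. Taking $s$ large, we may therefore assume the following.
\begin{itemize}
\item[-] The map $u$ identifies a neighbourhood $\Omega\subset F_1(k_v)$ of $q$
with $R^4$, and the affine coordinates of $F_1$ are given on $\Omega$ by elements
of $R\langle u\rangle\otimes_Rk_v$.
\item[-] The map $\phi$ sends $\Omega$ to itself, and is given there by
$f\in R\langle u\rangle^4$ with $f(u)\equiv u\pmod3$.
\end{itemize}
In particular, the orbit of a point of $\Omega$ never meets $S$.

\begin{lemm}\label{closure}
Let $x\in\Omega\cap F(\kb)$, and let $Z\subset F_\kb$ be the Zariski closure of
its orbit.

1) The set $Z$ is irreducible and contains a point of $\phi^{-1}(x)$.

2) For any $y\in Z\cap\phi^{-1}(x)$, the only irreducible component of
$\phi^{-1}(Z)$ passing through $y$ is $Z\setminus S$.
\end{lemm}
{\bf Proof.} 1) Interpolation gives a map $\gamma:\Z_3\rightarrow\Omega$, defined
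by series in $R\langle t\rangle$, with $\gamma(n)=\phi^n(x)$ for $n\geq0$. These
integers are dense in $\Z_3$. So a regular function on $F_{1,\kb}$ vanishes on the
orbit if and only if its composition with $\gamma$ vanishes on $\Z_3$, that is,
is the zero series. The ideal of $Z\cap F_1$ is thus the kernel of a ring
homomorphism to the domain $\overline{k_v}[[t]]$. Hence $Z$ is irreducible, and
it contains $\gamma(\Z_3)$. By density again, $\phi(\gamma(t))=\gamma(t+1)$ for
all $t\in\Z_3$. So $\gamma(-1)$ is a point of $Z$ in the finite fiber
$\phi^{-1}(x)$; in particular it is algebraic.

2) As $\phi$ is \'etale, $\phi^{-1}(Z)$ has pure dimension $\dim Z$, and it is
smooth over the smooth locus of $Z$. It contains the orbit, hence also
$Z\setminus S$, which is therefore one of its components. Consequently, if
$z\in Z\setminus S$ and $\phi(z)$ is a smooth point of $Z$, then $z$ is a smooth
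point of $Z$ and lies on no other component of $\phi^{-1}(Z)$. The orbit being
dense in $Z$, some $\phi^n(x)$ is a smooth point of $Z$. By descending induction,
so is $x$. We conclude by taking $z=y$.
\cqfd

\noindent{\bf Proof of Proposition \ref{step1}.} The morphism
$u:F_1\rightarrow\A^4$ is dominant and generically finite. So there is a
non-empty open set $O\subset\A^4_k$ such that $u^{-1}(O)$ is finite \'etale over
$O$ and contained in $F^\circ$. The composition
$$M:=\phi^{-1}(u^{-1}(O))\stackrel{\phi}{\longrightarrow}u^{-1}(O)
\stackrel{u}{\longrightarrow}O$$
is finite \'etale, and $M$ is irreducible since it is open in $F$. Let $a\in O(k)$
be given by Hilbert's theorem. Its coordinates lie in $R$, so $a=u(x)$ for a
point $x\in\Omega$. This point is algebraic and belongs to $F^\circ$. Let $Z$ be
the Zariski closure of its orbit.

Any two points of $\phi^{-1}(x)$ lie in $M_a$, so some $\sigma\in Gal(\kb/k)$
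sends the first to the second. Such a $\sigma$ fixes $x$. It thus fixes every
point of the orbit, and preserves $Z$. Since $Z$ contains one point of
$\phi^{-1}(x)$ by Lemma \ref{closure}, 1), it contains all of them.

Now $\phi^{-1}(Z\cap F^\circ)$ is finite \'etale over $Z\cap F^\circ$, so each of
its irreducible components maps onto $Z\cap F^\circ$ and meets $\phi^{-1}(x)$. By
Lemma \ref{closure}, 2), each of them is contained in $Z$. Hence
$\phi^{-1}(Z\cap F^\circ)=Z\cap\phi^{-1}(F^\circ)$, which is a non-empty open
subset of $Z$.
\cqfd

\section{Study of totally invariant subvarieties\label{sec3}}

It remains to prove a statement of complex geometry.

\begin{prop}\label{step2}
The only totally invariant subvariety of $F$ is $F$ itself.
\end{prop}
{\bf Proof.} Suppose that $Z$ is totally invariant of dimension $d\leq3$, and let
$\widetilde Z$ be the closure of $\psi^{-1}(Z\cap F^\circ)$ in $\Gamma$. It is
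irreducible and not contained in $E$. The morphism $\pi:\widetilde Z\rightarrow Z$
is birational, while $\psi:\widetilde Z\rightarrow Z$ has degree $16$. In
particular $d\neq0$. Since $\pi^*H$ is nef and $\widetilde Z\not\subset E$, the
first formula of Lemma \ref{degrees} gives
\begin{equation}\label{upper}
\int_{\widetilde Z}\psi^*H\cdot(\pi^*H)^{d-1}\leq7\deg Z,
\end{equation}
where $\deg Z=\int_ZH^d>0$.

When $d\geq2$, we can also use the second formula. As $F$ is smooth, every
component of $\psi^{-1}(Z)$ has dimension at least $d$. By Lemma \ref{contract},
2), it dominates $Z$, and so it equals $\widetilde Z$. Since $\psi$ is \'etale at
the generic point of $\widetilde Z$, the pull-back of the cycle $Z$ by $\psi$ is
$\widetilde Z$, with multiplicity one (\cite{F}, sections 8.1 and 19.2). The
projection formula then gives, for any $\theta\in H^{2d-2}(F,\C)$,
\begin{equation}\label{exact}
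\int_{\widetilde Z}\pi^*H\cdot\psi^*\theta
=\int_Z\psi_*\pi^*H\cdot\theta=28\int_ZH\cdot\theta.
\end{equation}

\noindent{\it Case where $Z$ is a curve.} The left hand side of (\ref{upper}) is
$16\deg Z$, a contradiction.

\smallskip
\noindent{\it Case where $Z$ is a surface.} By (\ref{exact}) with $\theta=H$, the
left hand side of (\ref{upper}) is $28\deg Z$, again a contradiction.

\smallskip
\noindent{\it Case where $Z$ is a divisor.} Take $\theta=\omega\overline\omega$.
By (\ref{form}), the left hand side of (\ref{exact}) is
$4\int_ZH\omega\overline\omega$. Therefore $\int_ZH\omega\overline\omega=0$. If we
represent $H$ by a K\"ahler form, the integrand is non negative on the smooth
locus of $Z$, and positive wherever $\omega|_Z\neq0$. So $Z$ is isotropic, which
is impossible in dimension $3$.
\cqfd

\noindent{\bf Proof of Theorem \ref{main}.} Let $x$ be given by Proposition
\ref{step1}. By Proposition \ref{step2}, its orbit is Zariski dense in $F$. As
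$\phi$ is defined over $k$, this orbit is contained in $F(k(x))$.
\cqfd

\end{document}
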